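\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\RR{{\mathcal R}}
\def\eps{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Mackey--Arens theorem for separable and $\sigma$-compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a locally quasi-convex abelian group, and let $G^\wedge$ be its group of continuous characters with the topology of pointwise convergence. The Mackey topology of $G$ is the finest locally quasi-convex group topology with the same continuous characters. It need not exist. We decide when it exists, and identify it, for all separable groups and all Lindel\"of $\Sigma$-groups, in particular for all $\sigma$-compact groups. It exists if and only if either uniform convergence on \emph{all} compact subsets of $G^\wedge$ produces no new continuous characters, or every compact set $K\subseteq G^\wedge$ has a finite multiple $mK$. We also characterize the metrizable Mackey groups of arbitrary weight. It follows that a connected group in any of these three classes is a Mackey group precisely when it is $g$-barrelled, which is the converse of a theorem of Chasco, Mart\'{\i}n-Peinador and Tarieladze. A separable locally convex space has a Mackey group topology precisely when its weak$^*$ dual has the convex compactness property. The main dichotomy fails for a Lindel\"of group of size $\omega_1$.
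\end{abstract}

\bigskip
Throughout, groups are abelian and topological groups are Hausdorff. We write $\N=\{1,2,\dots\}$ and $\T=\R/\Z$, and $\|t\|$ is the distance from $t\in\T$ to $0$. For a subset $A$ of a group and $m\in\N$, we let $mA=\{ma:a\in A\}$, while $S_m(A)=A+\dots+A$ is the sum of $m$ copies of $A$. We call $A$ \emph{bounded} if $mA=\{0\}$ for some $m\in\N$. Vector spaces are real.

\section{Preliminaries and background}

This section fixes the terminology, describes the problem and records three elementary facts. Their proofs are deferred to Section \ref{sec:facts}.

For a group $G$, let $G^*$ be the compact group of all homomorphisms $G\to\T$, with the topology of pointwise convergence. We write $\pair{\chi}{g}$ or $\chi(g)$ for the value of $\chi$ at $g$. If $G$ is a topological group, then $G^\wedge$ is the subgroup of continuous characters. \emph{It always carries the topology inherited from $G^*$.} For $A\subseteq G^*$ put
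$$
p_A(g)=\sup\{\|\chi(g)\|:\chi\in A\}\qquad(g\in G).
$$
The set $A$ is \emph{equicontinuous} if $p_A$ is continuous. Subsets, closures, finite unions, sums and differences of equicontinuous sets are equicontinuous. If $\|jt\|\le 1/4$ for $j=1,\dots,k$, then $\|t\|\le 1/(4k)$. Consequently, for $\psi\in G^*$ and $\delta>0$,
\begin{equation}\label{eq:lip}
\text{if }\|\psi(g)\|\le \tfrac14\text{ whenever }p_A(g)\le\delta,\text{ then }
\|\psi(g)\|\le \frac{p_A(g)}{2\delta}\text{ for all }g.
\end{equation}
For the same reason, $A$ is equicontinuous as soon as $p_A\le1/4$ on a neighbourhood of $0$.

A group topology is \emph{locally quasi-convex} if it is the topology of uniform convergence on some family of subsets of $G^*$. This is equivalent to Vilenkin's original definition; see \cite{CMT}. Such a topology is the topology of uniform convergence on its compact equicontinuous sets.

\begin{definition}[\cite{CMT}]
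Let $G$ be a locally quasi-convex group.
\begin{itemize}
\item[(i)] A locally quasi-convex group topology on $G$ is \emph{compatible} if its group of continuous characters is $G^\wedge$.
\item[(ii)] The finest compatible topology, if there is one, is the \emph{Mackey topology} of $G$. If it is the given topology, then $G$ is a \emph{Mackey group}.
\item[(iii)] $G$ is \emph{$g$-barrelled} if every compact subset of $G^\wedge$ is equicontinuous.
\end{itemize}
\end{definition}

We denote by $\kappa_G$ the topology of uniform convergence on all compact subsets of $G^\wedge$. It is finer than every compatible topology. So if $\kappa_G$ is compatible, then it is the Mackey topology. In particular, $g$-barrelled groups are Mackey groups \cite{CMT}.

\begin{definition}
A set $A\subseteq G^\wedge$ is \emph{admissible} if every character of $G$ that is continuous with respect to $p_A$ belongs to $G^\wedge$.
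\end{definition}

A set that is equicontinuous for some compatible topology is clearly admissible. The converse holds too.

\begin{fact}\label{fact:adm}
Let $G$ be locally quasi-convex and let $A\subseteq G^\wedge$ be admissible. Then the topology of uniform convergence on $A$ and on the finite subsets of $G^\wedge$ is compatible. Thus, if $G$ is a Mackey group, then $A$ is equicontinuous.
\end{fact}

\begin{definition}
A set $A\subseteq G^*$ is \emph{$m$-large}, where $m\in\N$, if $mA$ is infinite. It is \emph{large}, or \emph{$\infty$-large}, if it is $m$-large for all $m\in\N$, and \emph{small} otherwise. A topological group $G$ is \emph{of bounded type} if all compact subsets of $G^\wedge$ are small.
\end{definition}

Finite unions of small sets are small. Let $\lambda_G$ be the topology of uniform convergence on the finite subsets and the compact subgroups of $G^\wedge$. The next fact is known for bounded groups (see \cite{ABDM,AD}), and its extension to groups of bounded type is routine.

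\begin{fact}\label{fact:bounded}
If $G$ is a locally quasi-convex group of bounded type, then $\lambda_G$ is its Mackey topology. If, in addition, $G$ is metrizable, then $G$ is a Mackey group.
\end{fact}

A subset $A$ of the compact group $G^*$ is \emph{qc-dense} if $p_A(g)>1/4$ for all $g\ne0$. By Pontryagin duality, this defines qc-density in every compact group. A dense subgroup $D$ \emph{determines} a compact group if the two groups have the same dual with the same compact-open topology \cite{CRT}. This happens exactly when $D$ contains a compact qc-dense set \cite[Fact 1.6]{DS}. Hence $G^\wedge$ determines $G^*$ if and only if $\kappa_G$ is discrete. Au\ss enhofer \cite{A1} and Chasco \cite{Ch} proved that a metrizable group is determined by each dense subgroup. We need the following form of the compact case (see \cite[Theorem 4.3]{A1}).

\begin{fact}\label{fact:AC}
Every dense subgroup of a compact metrizable group $H$ contains a sequence that converges to $0$ and is qc-dense in $H$.
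\end{fact}

Dikranjan and Shakhmatov \cite{DS} showed that this is as far as metrizable sets can go: a compact qc-dense subset of an infinite compact group has the weight of the whole group. The theory of determining subgroups thus treats the extreme case of a general problem: which characters are continuous for uniform convergence on a given compact set of characters? The existence of the Mackey topology depends on the answer.

For locally convex spaces and vector topologies, the Mackey--Arens theorem says that the finest compatible topology always exists, and describes it. Varopoulos \cite{V1} began the study of its analogue for groups, and Chasco, Mart\'{\i}n-Peinador and Tarieladze \cite{CMT} posed the problem in the present setting. They proved that complete metrizable locally quasi-convex groups are $g$-barrelled, hence Mackey. Completeness cannot be omitted, as was shown for precompact groups in \cite{DMT,AB} and for locally convex spaces in \cite{G1}. Au\ss enhofer \cite{A2} and Gabriyelyan \cite{G2} then proved that the free abelian topological group over a convergent sequence has no Mackey topology. Further examples appear in \cite{A3,G3}, and the memoir \cite{AD} is devoted to the subject. Gabriyelyan \cite{G4} described the compatible topologies of an arbitrary group and derived general criteria for the Mackey property. To apply criteria of this kind, one has to know which compact sets of characters give rise to compatible topologies. We look for explicit answers to the following questions.

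\begin{question}[see \cite{CMT,DMT,AD} and {\cite[Problem 4.3]{G4}}]\label{question}
\leavevmode
\begin{itemize}
\item[(a)] Which locally quasi-convex groups have a Mackey topology, and what is it?
\item[(b)] Which metrizable locally quasi-convex groups are Mackey groups?
\item[(c)] Which locally convex spaces are Mackey groups?
\end{itemize}
\end{question}

Theorem \ref{main} answers (a) for separable groups and for Lindel\"of $\Sigma$-groups. Theorem \ref{metrizable} answers (b) in full. Corollary \ref{lcs} answers (c) for separable, weakly Lindel\"of $\Sigma$ and metrizable spaces.

\section{Main results}

Recall that a Tychonoff space is a \emph{Lindel\"of $\Sigma$-space} if it has a cover $\mathcal C$ by compact sets and a countable family $\mathcal N$ of subsets such that, whenever $C\in\mathcal C$ and $U\supseteq C$ is open, one has $C\subseteq N\subseteq U$ for some $N\in\mathcal N$. All $\sigma$-compact spaces, and all $K$-analytic spaces, belong to this class.

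\begin{theorem}\label{main}
Let $G$ be a locally quasi-convex group which is separable or is a Lindel\"of $\Sigma$-space. Then $G$ has a Mackey topology if and only if at least one of the following holds:
\begin{itemize}
\item[\rm(i)] $\kappa_G$ is compatible;
\item[\rm(ii)] $G$ is of bounded type.
\end{itemize}
The Mackey topology is $\kappa_G$ in case {\rm(i)} and $\lambda_G$ in case {\rm(ii)}.
\end{theorem}

\begin{theorem}\label{metrizable}
A metrizable locally quasi-convex group is a Mackey group if and only if it is $g$-barrelled or of bounded type.
\end{theorem}

Both theorems are proved in Section \ref{sec:nonmetr}. Most of the work goes into the next result, which holds for all Mackey groups and is proved in Section \ref{sec:key}.

\begin{theorem}\label{key}
Let $G$ be a Mackey group. If some metrizable compact subset of $G^\wedge$ is large, then every metrizable compact subset of $G^\wedge$ is equicontinuous.
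\end{theorem}

The idea is to cover a given compact set by the difference of two compact sets that are close to being Kronecker sets, and to show that such sets are admissible. It recalls Varopoulos' use of sums of Kronecker sets in harmonic analysis \cite{V2}. The difficulty is that both sets must be found inside $G^\wedge$, which need not be complete in any sense and may have very few compact subsets. We therefore build them from the given set itself.

\begin{corollary}\label{connected}
Let $G$ be a connected locally quasi-convex group which is separable, Lindel\"of $\Sigma$ or metrizable. Then $G$ is a Mackey group if and only if it is $g$-barrelled. In the first two cases, $G$ has a Mackey topology if and only if $\kappa_G$ is compatible.
\end{corollary}
\begin{proof}
The group $G^\wedge$ is torsion-free, so its small subsets are finite. Thus $G$ is $g$-barrelled if it is of bounded type. Apply Theorems \ref{main} and \ref{metrizable}.
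\end{proof}

\begin{corollary}\label{lcs}
Let $E$ be a locally convex space which is separable or Lindel\"of $\Sigma$ in its weak topology. The following are equivalent:
\begin{itemize}
\item[\rm(i)] the group $E$ has a Mackey topology;
\item[\rm(ii)] $E$ with its Mackey vector topology $\tau(E,E')$ is a Mackey group;
\item[\rm(iii)] the weak$^*$ closed absolutely convex hull of each weak$^*$ compact subset of $E'$ is weak$^*$ compact.
\end{itemize}
A metrizable locally convex space is a Mackey group if and only if it is barrelled.
\end{corollary}
\begin{proof}
Reduction modulo $1$ is injective on linear functionals and maps $E'$ continuously onto $E^\wedge$ \cite[(23.32)]{HR}. It identifies the weak$^*$ compact sets with the compact subsets of $E^\wedge$. Indeed, for $x\in E$ the map $f\mapsto f(x)$ is continuous from $E^\wedge$ to $\R$ with the Bohr topology, and Bohr compact subsets of $\R$ are compact \cite{Gli}, so that the two topologies of $\R$ agree on them.

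Under (iii) we therefore have $\kappa_E=\tau(E,E')$, which gives (ii). Clearly (ii) implies (i). Assume (i). By Corollary \ref{connected}, applied to the weak topology, $\kappa_E$ is compatible. Let $K$ be weak$^*$ compact, and let $f$ be a linear functional with $|f|\le\sup_{k\in K}|k|$. If $A$ is the image of $[-1,1]K$ in $E^\wedge$, then $p_A(x)\le1/4$ implies $|f(x)|\le1/4$. Hence $f\in E'$. So $E'$ contains the bipolar of $K$ in the algebraic dual, which is compact. This gives (iii).

By the first paragraph, barrelled spaces are $g$-barrelled. Suppose that $E$ is metrizable, with a base of balanced neighbourhoods $U_n$ of $0$, and is not barrelled. Take a pointwise bounded subset of $E'$ which is not equicontinuous, and choose $f_n$ in it with $\sup_{U_n}|f_n|>n$. The characters given by $f_n/n$ converge to $0$ and are not equicontinuous. By Corollary \ref{connected}, $E$ is not a Mackey group.
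\end{proof}

\begin{corollary}\label{determining}
Let $G$ be an unbounded locally quasi-convex group, separable or Lindel\"of $\Sigma$, such that $G^\wedge$ determines $G^*$. Then $G$ has a Mackey topology if and only if $G^\wedge=G^*$. This applies to every countable unbounded locally quasi-convex group.
\end{corollary}
\begin{proof}
Let $A\subseteq G^\wedge$ be compact and qc-dense. If $mg\ne mg'$, then $p_{mA}(g-g')>1/4$. Were $mA$ finite, the compactness of $\T^{mA}$ would make $mG$ finite and $G$ bounded. So $G$ is not of bounded type. Since $\kappa_G$ is discrete, Theorem \ref{main} gives the first assertion. The second follows from Fact \ref{fact:AC}.
\end{proof}

\begin{corollary}
Let $G$ and $H$ be Mackey groups which are both separable, both Lindel\"of $\Sigma$, or both metrizable. Then $G\times H$ is a Mackey group if and only if $G$ and $H$ are both $g$-barrelled or both of bounded type.
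\end{corollary}
\begin{proof}
The three classes are closed under finite products. A compact subset of $G^\wedge\times H^\wedge$ lies in the product of its projections. Hence $G\times H$ is $g$-barrelled, or of bounded type, exactly when both factors are, and $\lambda_{G\times H}=\lambda_G\times\lambda_H$. Now use Fact \ref{fact:bounded} and Theorems \ref{main} and \ref{metrizable}.
\end{proof}

The condition in Theorem \ref{main}(i) cannot be tested on convergent sequences, or even on countable compact sets.

\begin{example}
Let $E=C[0,1]$, let $E'$ be the space of purely atomic finite signed measures on $[0,1]$, and give $E$ the topology $\tau(E,E')$. A countable weak$^*$ compact set $K\subseteq E'$ is norm bounded. Its weak$^*$ closed absolutely convex hull in the space of all measures consists of the sums $\sum_{k\in K}a_kk$ with $\sum|a_k|\le1$, so it lies in $E'$. Thus every countable compact subset of $E^\wedge$ is equicontinuous. However, the Dirac measures form a compact set whose closed convex hull in the space of all measures contains Lebesgue measure. By Corollary \ref{lcs}, the group $E$ has no Mackey topology.
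\end{example}

Nor can ``Lindel\"of $\Sigma$'' be weakened to ``Lindel\"of'' in Theorem \ref{main} or Corollary \ref{determining}.

\begin{example}\label{sharp}
\emph{There is a Lindel\"of Mackey group of size $\omega_1$ which is neither $g$-barrelled nor of bounded type.} Let $B$ be the direct sum of $\omega_1$ copies of $\Z(2)$. Take the subgroups $\{b:b(\xi)=0\text{ for all }\xi<\gamma\}$, $\gamma<\omega_1$, as a base at $0$. This is the standard Lindel\"of $P$-group. Let $G=B\times\Z$. Then $G^\wedge=\Sigma\times\T$, where $\Sigma=\bigcup_{\gamma<\omega_1}\Z(2)^\gamma$ consists of the countably supported elements of $\Z(2)^{\omega_1}$. The compact set $\T$ is large. The unit vectors of $\Sigma$, together with $0$, form a compact set which is not equicontinuous. The union of these two sets is qc-dense, so $G^\wedge$ is a proper determining subgroup of $G^*$.

Every compact subgroup $H$ of $\Sigma$ lies in some $\Z(2)^\gamma$. Otherwise uncountably many coordinates restrict to non-zero characters of $H$. Among them, either uncountably many coincide or uncountably many are linearly independent. In both cases duality yields an element of $H$ with uncountable support.

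Now let $K\subseteq G^\wedge$ be compact and equicontinuous for a compatible topology $\tau$. The set $Y=(K-K)\cap\Sigma$ is $\tau$-equicontinuous and $2Y=\{0\}$, so its annihilator is $\tau$-open. Hence $Y$ lies in a compact subgroup of $\Sigma$, and so in some $\Z(2)^\gamma$. The projection of $K$ to $\Z(2)^\gamma\times\T$ is then injective, so $K$ is metrizable and separable. Therefore $K\subseteq\Z(2)^{\gamma'}\times\T$ for some $\gamma'<\omega_1$, and $K$ is equicontinuous on $G$. Thus $G$ is a Mackey group.
\end{example}

Two cases remain open. We do not know whether Theorem \ref{main} holds for non-separable metrizable groups, whose Mackey topology may differ from the given one. We also do not know whether every connected Mackey group is $g$-barrelled.

\section{A criterion for admissibility in terms of $C(X,\T)$}

Let $X$ be a compact space and let $\RR$ be a ring of clopen subsets of $X$, that is, a non-empty family closed under finite unions and differences. We denote by $B(\RR)$ the subgroup of $C(X,\T)$ formed by the finite sums $\sum t_j1_{W_j}$ with $t_j\in\T$ and $W_j\in\RR$. We write $\|\varphi\|=\sup_{c\in X}\|\varphi(c)\|$.

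For zero-dimensional $X$, the continuous characters of $C(X,\T)$ are integer combinations of evaluations \cite{P}; the corresponding statement for $c_0(\T)$ underlies the examples in \cite{DMT}. Our criterion is an approximate and relative version of this fact. The averaging step in its proof is a standard device, see \cite{K}.

\begin{theorem}\label{criterion}
Let $G$ be a topological group, $X$ a compact space and $h:X\to G^\wedge$ a continuous map. For $g\in G$ define $\tilde g\in C(X,\T)$ by $\tilde g(c)=\pair{h(c)}{g}$. Suppose that for every $\eps>0$ there are a ring $\RR$ of clopen subsets of $X$ and a neighbourhood $U$ of $0$ in $G$ such that:
\begin{itemize}
\item[\rm(a)] for each $\varphi\in B(\RR)$ there is $g\in G$ with $\|\tilde g-\varphi\|\le\eps$;
\item[\rm(b)] for each $g\in U$ there is $\varphi\in B(\RR)$ with $\|\tilde g-\varphi\|\le\eps$.
\end{itemize}
Then $h(X)$ is admissible.
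\end{theorem}
\begin{proof}
Let $\psi$ be a $p_{h(X)}$-continuous character. By (\ref{eq:lip}) there is $\Lambda\ge1$ with $\|\psi(g)\|\le\Lambda\|\tilde g\|$ for all $g$. Put $\eta=1/32$ and take $\RR$ and $U$ for $\eps=\eta/\Lambda$. For $\varphi\in B=B(\RR)$ choose $g_\varphi$ as in (a), and let $\theta(\varphi)=\psi(g_\varphi)$.

The element $\theta(\varphi)+\theta(\varphi')-\theta(\varphi+\varphi')$ of $\T$ has a real representative $u(\varphi,\varphi')\in[-3\eta,3\eta]$. The identity
$$
u(\varphi,\varphi')+u(\varphi+\varphi',\varphi'')=u(\varphi',\varphi'')+u(\varphi,\varphi'+\varphi'')
$$
holds modulo $1$, and hence in $\R$, because $12\eta<1$. Let $v(\varphi)$ be the value of an invariant mean of the abelian group $B$ on the function $u(\varphi,\cdot)$. Averaging over $\varphi''$ gives $u(\varphi,\varphi')=v(\varphi)+v(\varphi')-v(\varphi+\varphi')$. So $\xi=\theta-v$ is a homomorphism $B\to\T$, and $\|\xi(\varphi)-\theta(\varphi)\|\le3\eta$. It follows that
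\begin{equation}\label{eq:close}
\|\psi(g)-\xi(\varphi)\|\le\Lambda\|\tilde g-\varphi\|+4\eta\qquad(g\in G,\ \varphi\in B).
\end{equation}
Taking $g=0$, we see that $\|\xi(\varphi)\|\le1/4$ whenever $\|\varphi\|\le\eps$. Thus $\xi$ is continuous. For each $W\in\RR$ there is therefore an integer $\nu(W)$ with $\xi(t1_W)=\nu(W)t$, and $\nu$ is finitely additive.

Suppose that $W_1,\dots,W_k\in\RR$ are disjoint and all $\nu(W_j)\ne0$. Applying $\xi$ to $\sum_j\operatorname{sgn}(\nu(W_j))\,t1_{W_j}$ for $0\le t\le\eps$, we get $k\eps\le1/4$. Fix such a family with $k\ge0$ as large as possible. For each $j$, the sets $W\in\RR$ with $W\subseteq W_j$ and $\nu(W)\neq0$ form a family closed under intersections. Indeed, if $W,W'$ belong to it and $\nu(W\cap W')=0$, we could replace $W_j$ by the two sets $W\setminus W'$ and $W'\setminus W$. By compactness, the members of this family have a common point $c_j$. By maximality, $\nu$ also vanishes on the sets disjoint from $\bigcup_jW_j$. Hence $\nu(W)=0$ if $W$ contains no $c_j$, and $\xi(\varphi)=0$ if $\varphi$ vanishes at all the $c_j$.

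Let $g\in U$ satisfy $\|\tilde g(c_j)\|\le\eps$ for all $j\le k$, and take $\varphi$ as in (b). Replace by $0$ every value of $\varphi$ of norm at most $2\eps$. We obtain $\varphi'\in B$ with $\xi(\varphi')=0$ and $\|\tilde g-\varphi'\|\le3\eps$. By (\ref{eq:close}), $\|\psi(g)\|\le7\eta<1/4$. These elements $g$ form a neighbourhood of $0$, so $\psi\in G^\wedge$.
\end{proof}

The next corollary shows the method in its simplest form, and needs no restriction on $G$.

\begin{corollary}
A locally quasi-convex group $G$ is $g$-barrelled if and only if $G\times D$ is a Mackey group for every discrete group $D$.
\end{corollary}
\begin{proof}
If $G$ is $g$-barrelled, so is $G\times D$. Conversely, let $K\subseteq G^\wedge$ be compact, and let $f$ map a zero-dimensional compact space $X$ continuously onto $K$. Let $\RR$ consist of all clopen subsets of $X$, and let $D=B(\RR)$ be discrete. Define $h:X\to(G\times D)^\wedge$ by $\pair{h(c)}{(g,\varphi)}=\pair{f(c)}{g}+\varphi(c)$. By Theorem \ref{criterion} and Fact \ref{fact:adm}, $h(X)$ is equicontinuous. Restricting to $G$, we find that $K$ is equicontinuous.
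\end{proof}

\section{Splitting a compact set of characters}

For $E\subseteq G^*$ and $g\in G$, let $E(g)=\{\chi(g):\chi\in E\}$. A subset of $\T$ is \emph{$\eps$-dense} if it meets every open ball of radius $\eps$. Put $e(n)=(n^2)!$. Our first lemma is a variant of Glasner's theorem on dense dilations \cite{Gla}.

\begin{lemma}\label{glasner}
Let $M,n\in\N$ and $\delta>0$. Let $F\subseteq G^*$ be such that $MF$ is finite, and let $E_1,\dots,E_r\subseteq G^*$ be $Me(n)$-large. Then there is $g\in MG$ such that $p_F(g)<\delta$ and every $E_l(g)$ is $1/n$-dense.
\end{lemma}
\begin{proof}
Replacing $F$ and $E_l$ by $MF$ and $ME_l$, we may assume that $M=1$. Let $bG$ be the compact dual of the discrete group $G^*$. The image of $G$ is dense in $bG$, and the open set $O=\{x\in bG:p_F(x)<\delta\}$ has positive Haar measure.

Let $R=n^2$ and $N\in\N$. For each $l$ choose $\chi_{l1},\dots,\chi_{lN}\in E_l$ whose multiples by $R!$ are distinct. For $1\le k\le R$ their multiples by $k$ are distinct too, so the function
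$$
\sigma_{lk}(x)=\frac1N\sum_{j=1}^N\exp(2\pi \mathrm{i}\,k\chi_{lj}(x))
$$
has norm $N^{-1/2}$ in $L^2(bG)$. The set where some $|\sigma_{lk}|$ is at least $1/(4R)$ has measure at most $16rR^3/N$. For large $N$ its open complement meets $O$, and so the intersection contains some $g\in G$.

Consider the Fej\'er kernel $\Phi(t)=\sum_{|k|\le R}(1-\frac{|k|}{R+1})\exp(2\pi \mathrm{i}\,kt)$. For all $l$ and $t\in\T$, the average over $j$ of $\Phi(\chi_{lj}(g)-t)$ is at least $1-2R/(4R)=1/2$. On the other hand, $\Phi(s)\le 1/(4(R+1)\|s\|^2)<1/4$ when $\|s\|\ge1/n$. So $\|\chi_{lj}(g)-t\|<1/n$ for some $j$.
\end{proof}

A \emph{rank} is a countable ordinal or the symbol $\infty$, which exceeds all ordinals. We use ordinal arithmetic, and any expression involving $\infty$ equals $\infty$. In particular $2(\beta+1)=2\beta+2$ and $2\beta\le\beta+\beta$. For a non-empty compact metrizable space $A$, let $A^{(\beta)}$ be its Cantor--Bendixson derivatives, $A^{(\infty)}$ being the perfect kernel. Let $\rho(A)$ be the largest rank $\beta$ with $A^{(\beta)}\ne\emptyset$. Thus $\rho(A)=\infty$ exactly when $A$ is uncountable.

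\begin{definition}
Let $T\subseteq G^*$ be compact and metrizable, and let $m\in\N\cup\{\infty\}$. Denote by $D_mT$ the closed set of points of $T$ all of whose neighbourhoods in $T$ are $m$-large. Define $D_m^\beta T$ by iteration, taking intersections at limit ordinals. This decreasing sequence stabilizes at a countable stage, and $D_m^\infty T$ denotes its final value.
\end{definition}

\begin{lemma}\label{derivative}
Let $A,B\subseteq G^*$ be non-empty, compact and metrizable.
\begin{itemize}
\item[\rm(i)] $D_mA\ne\emptyset$ if and only if $A$ is $m$-large.
\item[\rm(ii)] $D_m^\beta A+D_m^\gamma B\subseteq D_m^{\beta+\gamma}(A+B)$.
\item[\rm(iii)] If $m\in\N$ and $1\le\beta\le\rho(mA)$, then $D_m^{2\beta+3}S_5(A)\ne\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
Item (i) follows from compactness. The set $A+B$ is metrizable, being a continuous image of $A\times B$. The operators $D_m^\beta$ are monotone and commute with translations. Hence $D_m^\beta(A+B)\supseteq D_m^\beta A+B$, and applying $D_m^\gamma$ gives (ii).

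For (iii), let $y$ be a non-isolated point of $mA$. There is a convergent sequence $(a_k)$ in $A$ such that the points $ma_k$ are distinct and tend to $y$. Its limit lies in $D_mA$. So $(mA)^{(1)}\subseteq mD_mA$. By induction, using compactness at limit stages, $(mA)^{(\beta)}\subseteq mD_m^\beta A$. Now apply (ii), noting that $2\beta+3\le\beta+\beta+\beta+\beta+\beta$.
\end{proof}

\begin{definition}
Let $X$ be a non-empty zero-dimensional compact metric space and $\alpha$ a rank. A \emph{cell system of height $\alpha$} on $X$ is a family of triples $(V,P,r)$, called \emph{cells}. Here $V$ is clopen, the \emph{core} $P$ is a non-empty closed subset of $V$, and $r\le\alpha$ is a rank. We require:
\begin{itemize}
\item[(C1)] every non-empty clopen set can be partitioned into finitely many cells;
\item[(C2)] if $(V,P,r)$ is a cell and $V'$ is clopen with $P\subseteq V'\subseteq V$, then $(V',P,r)$ is a cell;
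\item[(C3)] if $(V,P,r)$ and $(V',P',r')$ are cells with $V'\subseteq V\setminus P$, then $r'+1\le r$.
\end{itemize}
\end{definition}

Here and below we identify a cell with its first entry. By subdividing first, the cells in (C1) can be taken arbitrarily small. We shall use three systems.

\begin{example}\label{cells}
\leavevmode
\begin{itemize}
\item[(a)] On any $X$, the triples $(V,\{c\},\infty)$ with $c\in V$ form a cell system of height $\infty$.
\item[(b)] If $X$ is countable, the triples $(V,\{c\},r)$ with $V\cap X^{(r)}=\{c\}$ form a cell system of height $\alpha$ for any $\alpha\ge\rho(X)$.
\item[(c)] Let $K\subseteq G^*$ be compact and metrizable, with $D_\infty^{\alpha+1}K=\emptyset$ for a countable ordinal $\alpha$. Let $f:X\to K$ be continuous, and put $X^r=f^{-1}(D_\infty^rK)$. The triples $(V,P,r)$ such that $P=V\cap X^r\ne\emptyset$ and $f(P)-f(P)$ is bounded form a cell system of height $\alpha$.
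\end{itemize}
Only (C1) needs a comment. In (c), given a non-empty clopen $V$, compactness gives a largest $r$ with $V\cap X^r\ne\emptyset$. Then $f(V\cap X^r)$ is a compact subset of $D_\infty^rK\setminus D_\infty^{r+1}K$, so it is small. Hence, for some $m$, the map $mf$ has finitely many level sets on $V\cap X^r$. Partition $V$ into clopen sets, each meeting $X^r$ in exactly one of these level sets. The argument for (b) is the same, with points in place of level sets.
\end{example}

The next lemma is the main construction. Given maps $f,w:X\to G^*$, we always write
$$
h_i=w+if\quad(i=0,1),\qquad\text{so that }f(X)\subseteq h_1(X)-h_0(X).
$$

\begin{lemma}\label{split}
Let $X$ carry a cell system of height $\alpha$, let $f:X\to G^*$ be continuous, and let $T\subseteq G^*$ be compact and metrizable.
\begin{itemize}
\item[\rm(i)] Suppose that all cores are singletons, $M,N\in\N$ and $D_{Me(N)}^{2\alpha+3}T\ne\emptyset$. Then there is a continuous $w:X\to T$ such that, for all $i\in\{0,1\}$ and $\varphi\in C(X,\T)$, some $g\in MG$ satisfies $\|\pair{h_i(c)}{g}-\varphi(c)\|<7/N$ for all $c\in X$.
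\item[\rm(ii)] Suppose that $G$ is a topological group, $f(X)\cup T\subseteq G^\wedge$, the set $f(P)-f(P)$ is bounded for every core $P$, and $D_\infty^{2\alpha+3}T\ne\emptyset$. Then there are a continuous $w:X\to T$ and a sequence of cores $P_j$, either finite or with diameters tending to $0$, with the following property: if
$$
\Delta=\bigcup_j\,\bigl(f(P_j)-f(P_j)\bigr)
$$
is equicontinuous, then $h_0(X)$ and $h_1(X)$ are admissible.
\end{itemize}
\end{lemma}
\begin{proof}
We treat both cases together. In case (i), let $m=Me(N)$ and $n_j=N$ for all $j$. In case (ii), let $M=1$, $m=\infty$ and $n_j=j$. Call the numbers $n_j$ \emph{levels}. Put $T^\beta=D_m^\beta T$ and $\delta_j=2^{-j}/n_j$, and fix a metric $d$ on $T$. Lemma \ref{glasner} yields:
\begin{itemize}
\item[$(*)$] Let $F$ be the union of a finite set and of the $f$-images of finitely many cores. Let $n$ be a level, $\delta>0$, and let $E_1,\dots,E_r$ be $m$-large. Then there is $g\in MG$ such that $p_F(g)<\delta$ and all $E_l(g)$ are $1/n$-dense.
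\end{itemize}
In case (ii), one applies that lemma with an integer $M'$ for which $M'F$ is finite.

A \emph{configuration} consists of a partition of $X$ into cells $(V_j,P_j,r_j)$, points $x_j\in T^{2r_j+2}$ and finite sets $\Gamma_j\subseteq MG$, for $j=1,\dots,k$, such that for all $j,l\le k$ and $\gamma\in\Gamma_j$:
\begin{itemize}
\item[(I1)] $x_j(\Gamma_j)$ is $2/n_j$-dense;
\item[(I2)] $\|\pair{x_l}{\gamma}\|\le\delta_j$ if $l<j$, and $p_{f(P_l)}(\gamma)\le\delta_j$ if $l\le j$;
\item[(I3)] $\|\pair{f(c)-f(c')}{\gamma}\|\le2\delta_j$ for all $c,c'\in P_l$.
\end{itemize}
We shall build a sequence of configurations. In passing from one to the next, the sets $V_j$ shrink and new cells are appended, while $P_j,r_j,x_j,\Gamma_j$ never change once defined. Fix a point $c_j$ in each $P_j$.

\medskip\noindent
\emph{Step 1: completing a configuration.}
Suppose that $X$ is partitioned into cells indexed by $j\le k'$. Suppose that $x_j,\Gamma_j$ are given for $j\le k$ and satisfy (I1)--(I3), with $l\le k'$ allowed in (I3). For $k<j\le k'$, let $O_j$ be a neighbourhood in $T$ of a point $y_j\in T^{2r_j+3}$. We claim that these data extend to a configuration with $x_j\in O_j$ for $k<j\le k'$.

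Treat the new indices $j$ in increasing order. The set $E=O_j\cap T^{2r_j+2}$ is $m$-large. Apply $(*)$ to $E$ and $F=\{x_l:l<j\}\cup\bigcup_{l\le k'}f(P_l)$, with $n=n_j$ and $\delta=\delta_j/n_j$. We get $\gamma\in MG$ and $x_j\in E$ such that $p_F(\gamma)<\delta_j/n_j$ and $x_j(\gamma)$ has a representative in $(1/n_j,3/n_j)$. Then $\Gamma_j=\{0,\gamma,2\gamma,\dots,n_j\gamma\}$ satisfies (I1)--(I3).

Taking $k=0$, any partition into cells, and all $y_j\in T^{2\alpha+3}$, we obtain the initial configuration, which we number $0$.

\medskip\noindent
\emph{Step 2: interpolation on the cores.}
Let $n$ be a level. Say that $\varphi:X\to\T$ is \emph{$n$-eligible} for a configuration if it is constant on each $P_j$ and vanishes on those $P_j$ for which $n_j<n$. For such $\varphi$ and $i\in\{0,1\}$, there is $g'\in MG$ with
\begin{equation}\label{eq:cores}
\|\pair{x_l+if(c)}{g'}-\varphi(c)\|<4/n\qquad(l\le k,\ c\in P_l).
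\end{equation}
To see this, put $\gamma_j=0$ when $n_j<n$. For the remaining $j$, use (I1) to choose successively $\gamma_j\in\Gamma_j$ such that
$$
a_j=\pair{x_j}{\gamma_j}+\pair{x_j+if(c_j)}{\gamma_1+\dots+\gamma_{j-1}}-\varphi(c_j)
$$
has norm less than $2/n$. When $n_j<n$, the same formula gives $a_j=0$. Let $g'=\gamma_1+\dots+\gamma_k$. For $c\in P_l$, the difference in (\ref{eq:cores}) equals
$$
a_l+\sum_{j<l}i\pair{f(c)-f(c_l)}{\gamma_j}+i\pair{f(c)}{\gamma_l}+\sum_{j>l}\pair{x_l+if(c)}{\gamma_j}.
$$
By (I2) and (I3), the term after $a_l$ that involves $\gamma_j$ has norm at most $2^{1-j}/n$. This proves (\ref{eq:cores}).

\medskip\noindent
\emph{Step 3: the recursion.}
There are countably many triples $(\varphi,n,i)$ in which $\varphi:X\to\Q/\Z$ is locally constant, $n$ is a level and $i\in\{0,1\}$. Enumerate them, and let $n(s)$ be the level in the $s$th triple. Let $w_s:X\to T$ denote the map equal to $x_j$ on the cell $V_j$ of configuration $s$. At stage $s\ge1$ we define configuration $s$ and an element $g_s\in MG$.

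Let $(\varphi,n,i)$ be the $s$th triple, and let configuration $s-1$ have $k$ cells. If $\varphi$ is not $n$-eligible for it, replace $\varphi$ by $0$. Take $g'$ from Step 2. Choose $0<\eta_s<2^{-s}$ so that $d(x,x')<\eta_s$ implies
\begin{equation}\label{eq:eta}
\|\pair{x-x'}{g'}\|<1/n\quad\text{and}\quad\|\pair{x-x'}{g_t}\|<2^{-s}/n(t)\ \text{ for }1\le t<s.
\end{equation}
Since $x_j\in T^{2r_j+2}$, the sets $E_j=\{x\in T^{2r_j+1}:d(x,x_j)<\eta_s\}$ are $m$-large. Apply $(*)$ to them, with $F=\bigcup_{j\le k}(\{x_j\}\cup f(P_j))$ and $\delta=1/(2n)$, to obtain $g''$. Put $g_s=g'+g''$. By (\ref{eq:eta}), each $E_j(g_s)$ is $2/n$-dense. By (\ref{eq:cores}),
$$
\|\pair{x_j+if(c)}{g_s}-\varphi(c)\|<5/n
$$
for $c\in P_j$. Choose a clopen set $V_j'$ with $P_j\subseteq V_j'\subseteq V_j$ on which this inequality still holds, and all of whose points are within $1/s$ of $P_j$.

Partition the sets $V_j\setminus V_j'$ into new cells $(V_l,P_l,r_l)$, $k<l\le k'$, of diameter less than $1/s$. Take them so small that (I3) holds on their cores for $\Gamma_1,\dots,\Gamma_k$, and that $\varphi(c)-i\pair{f(c)}{g_s}$ oscillates by less than $1/n$ on each of them. If $V_l\subseteq V_j$ is a new cell, there is then $y_l\in E_j$ with
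$$
\|\pair{y_l+if(c)}{g_s}-\varphi(c)\|<3/n\qquad(c\in V_l).
$$
By (C3) we have $2r_l+3\le2r_j+1$, so $y_l\in T^{2r_l+3}$. Replace each old $V_j$ by $V_j'$, as (C2) permits, and apply Step 1 with
$$
O_l=\{x\in T:d(x,x_j)<\eta_s,\ \|\pair{x-y_l}{g_s}\|<1/n\}.
$$
The result is configuration $s$. For every $c\in X$ it satisfies $d(w_s(c),w_{s-1}(c))<\eta_s$ and $\|\pair{w_s(c)+if(c)}{g_s}-\varphi(c)\|<5/n$.

The maps $w_s$ converge uniformly to a continuous map $w:X\to T$, and $w=x_j$ on $P_j$. By (\ref{eq:eta}) at the later stages, the triple treated at stage $s$ satisfies
\begin{equation}\label{eq:final}
\|\pair{h_i(c)}{g_s}-\varphi(c)\|<6/n\qquad(c\in X).
\end{equation}

\medskip\noindent
\emph{Step 4: conclusion.}
In case (i) every function is $N$-eligible. The locally constant functions with values in $\Q/\Z$ are uniformly dense in $C(X,\T)$, so (i) follows from (\ref{eq:final}).

In case (ii), each stage $s\geq1$ creates finitely many cores, all of diameter less than $1/s$. Assume that $\Delta$ is equicontinuous. We verify the hypotheses of Theorem \ref{criterion} for $h=h_i$. Given $\eps$, take $n$ with $7/n<\eps$. Let $\RR$ consist of the sets which are unions of cells of a single configuration and miss all $P_j$ with $j<n$. Since the partitions refine one another, $\RR$ is a ring. Each $P_j$ lies in one cell of every configuration. So the members of $B(\RR)$ are $n$-eligible at every stage. Each of them is within $1/n$ of a member with values in $\Q/\Z$, and (\ref{eq:final}) gives (a).

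Let $U$ be the neighbourhood of $0$ defined by $p_\Delta(g)<1/n$ and $\|\tilde g(c_j)\|<1/n$ for $j<n$. Let $g\in U$. As $w$ is constant on $P_j$, the function $\tilde g$ oscillates by less than $1/n$ on each $P_j$. Take $s$ so large that all cores $P_j$ with $j<n$ occur in configuration $s$, and that $\tilde g$ varies by less than $1/n$ between points at distance at most $1/s$. Then $\|\tilde g(c)-\tilde g(c_j)\|<2/n$ on each cell $V_j$ of that configuration. Define $\varphi$ on $V_j$ to be $\tilde g(c_j)$ if $j\ge n$, and $0$ if $j<n$. Then $\varphi\in B(\RR)$ and $\|\tilde g-\varphi\|\le3/n$. This gives (b).
\end{proof}

\section{Proof of Theorem \ref{key}}\label{sec:key}

In this section $G$ is a Mackey group and $\Omega\subseteq G^\wedge$ is a large metrizable compact set. By Fact \ref{fact:adm}, admissible sets are equicontinuous. By Lemma \ref{derivative},
\begin{equation}\label{eq:omega}
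D_\infty^kS_k(\Omega)\ne\emptyset\qquad(k\in\N).
\end{equation}
We prove equicontinuity for successively wider classes of compact sets.

\begin{lemma}\label{sequences}
Every convergent sequence in $G^\wedge$ is equicontinuous.
\end{lemma}
\begin{proof}
The sequence and its limit form the image of a continuous map $f$ on $X=\omega+1$. Apply Lemma \ref{split}(ii) to the system of height $1$ from Example \ref{cells}(b), with $T=S_5(\Omega)$. Here $\Delta=\{0\}$, so $h_0(X)$ and $h_1(X)$ are equicontinuous. Hence so is $f(X)$.
\end{proof}

\begin{lemma}\label{boundedsets}
Let $K\subseteq G^\wedge$ be bounded, compact and metrizable. Then the closed subgroup $H$ of $G^*$ generated by $K$ is metrizable and equicontinuous. In particular, $H\subseteq G^\wedge$.
\end{lemma}
\begin{proof}
Let $mK=\{0\}$, and let $K^\perp$ be the annihilator of $K$ in $G$. The dual of $H$ is $G/K^\perp$, which embeds in the countable group $C(K,\Z(m))$. So $H$ is metrizable. By Fact \ref{fact:AC}, the subgroup generated by $K$ contains a sequence $A$ which converges to $0$ and is qc-dense in $H$. Then $H$ vanishes on $\{g:p_A(g)\le1/4\}$, which is a neighbourhood of $0$ by Lemma \ref{sequences}.
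\end{proof}

Call a metrizable compact set $L\subseteq G^\wedge$ a \emph{bouquet} if $0\in L$ and every non-empty compact subset of $L\setminus\{0\}$ is bounded.

\begin{lemma}\label{bouquets}
Every bouquet is equicontinuous.
\end{lemma}
\begin{proof}
Suppose not, and choose a bouquet $L$ which is not equicontinuous and has the least possible rank $\alpha=\rho(L)$. By Lemma \ref{sequences}, $\alpha\ge2$. By Lemma \ref{boundedsets}, each closed neighbourhood of $0$ in $L$ is again a bouquet which is not equicontinuous. If $\alpha<\infty$, then $L^{(\alpha)}$ is finite. Passing to such a neighbourhood, we may assume in this case that all non-empty compact subsets of $L\setminus\{0\}$ have rank less than $\alpha$. Call a rank $\beta$ \emph{allowed} if $1\le\beta<\alpha<\infty$ or $\beta=\alpha=\infty$.

\medskip\noindent
\emph{Claim 1. If $V$ is a closed neighbourhood of $0$ in $L$ and $m\in\N$, then $\rho(mV)\ge\alpha$. In particular, $V$ is large.}

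We may assume that $mV$ is countable. Let $q:G^*\to G^*$ be multiplication by $m$, and let $H$ be the closed subgroup generated by $(V-V)\cap\ker q$. By Lemma \ref{boundedsets}, $H$ is metrizable and equicontinuous. The fibres of the surjection $q:V+H\to mV$ are the cosets of $H$ contained in $V+H$. So this map is the orbit map of a compact group action, and it is open. Its domain is compact and metrizable, and its range is zero-dimensional. By Michael's zero-dimensional selection theorem \cite{M}, it has a continuous section $\sigma$. Subtracting $\sigma(0)\in H$, we may assume that $\sigma(0)=0$.

The set $V'=\sigma(mV)\subseteq G^\wedge$ is homeomorphic to $mV$, and it is a bouquet. Indeed, if $B\subseteq V'\setminus\{0\}$ is compact, then $0\notin mB$, so $mB$ is the image under $q$ of the compact subset $V\cap q^{-1}(mB)$ of $V\setminus\{0\}$. Thus $mB$ and $B$ are bounded. Since $V\subseteq V'+H$, the set $V'$ is not equicontinuous. The minimality of $\alpha$ proves the claim.

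\medskip\noindent
\emph{Claim 2. For $V$ and $m$ as above and every allowed $\beta$, there is a compact set $A\subseteq V\setminus\{0\}$ with $\rho(mA)\ge\beta$.}

By Claim 1, $(mV)^{(\beta)}$ is infinite. Take a non-zero point in it and a closed neighbourhood $Y$ of this point in $mV$ with $0\notin Y$. Then $A=V\cap q^{-1}(Y)$ is as required.

\medskip
Fix a metric on $L$. Write $L\setminus\{0\}=\bigcup_{b\in\N}L_b$, where the non-empty compact sets $L_b$ converge to $0$. If $\alpha<\infty$, let $X_b$ be a copy of $L_b$. If $\alpha=\infty$, let $X_b$ be a Cantor set, mapped continuously onto $L_b$. Let $X=\{*\}\cup\bigsqcup_bX_b$ be the one-point compactification of the disjoint sum. We obtain a continuous surjection $f:X\to L$ with $f(*)=0$. By Example \ref{cells}(a) and (b), each non-empty clopen subset of any $X_b$ carries a cell system of allowed height whose cores are singletons.

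We shall partition the sets $X_b$ into clopen pieces $B_1,B_2,\dots$, define $w$ continuously on each piece, and choose integers $1=M_1\mid M_2\mid\cdots$, so that:
\begin{itemize}
\item[(A1)] $M_{j+1}f(B_j)=M_{j+1}w(B_j)=\{0\}$;
\item[(A2)] for all $i\in\{0,1\}$ and $\varphi\in C(B_j,\T)$, some $g\in M_jG$ satisfies $\|\pair{h_i(c)}{g}-\varphi(c)\|<7/j$ on $B_j$.
\end{itemize}
Enumerate the triples $(\varphi,n,i)$, where $\varphi:X\to\Q/\Z$ is locally constant, $\varphi(*)=0$, $n\in\N$ and $i\in\{0,1\}$. Let $n(s)$ be the second entry of the $s$th triple.

At the beginning of stage $s$, the pieces $B_1,\dots,B_k$ partition $X_1\cup\dots\cup X_b$, the map $w$ is defined on them, and $M_1,\dots,M_{k+1}$ and $g_1,\dots,g_{s-1}\in G$ have been chosen. Initially $k=b=0$. Let $(\varphi,n,i)$ be the $s$th triple. Unless $\varphi$ vanishes on all existing pieces $B_j$ with $j<n$, replace it by $0$.

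By (A1), the elements of $M_jG$ annihilate $h_i(B_l)$ for $l<j$. We can therefore use (A2) on $B_n,\dots,B_k$ in turn, correcting the error on each piece without changing anything on the earlier ones. This gives $g'\in G$ with
$$
\|\pair{h_i(c)}{g'}-\varphi(c)\|<7/n\qquad(c\in B_1\cup\dots\cup B_k);
$$
if $k<n$, we take $g'=0$. Choose a closed neighbourhood $V_s$ of $0$ in $L$, of diameter less than $1/s$, with
\begin{equation}\label{eq:Vs}
p_{V_s}(g')<1/n\quad\text{and}\quad p_{V_s}(g_t)<1/n(t)\ \text{ for }t<s.
\end{equation}
By Claim 1 and Lemma \ref{glasner}, $V_s(g'')$ is $1/n$-dense for some $g''\in M_{k+1}G$. Put $g_s=g'+g''$. Then $V_s(g_s)$ is $2/n$-dense, and $g_s$ agrees with $g'$ on $h_i(B_1\cup\dots\cup B_k)$.

Choose $b'>b$ such that $\varphi(c)=0$ and $\|\pair{f(c)}{g_s}\|<1/n$ for all $c\in\bigcup_{a>b'}X_a$. Partition each of $X_{b+1},\dots,X_{b'}$ into finitely many non-empty clopen pieces on which $\varphi(c)-i\pair{f(c)}{g_s}$ oscillates by less than $1/n$. Number them $B_{k+1},\dots,B_{k'}$ and treat them in this order. For the piece $B_j$, pick $v_j\in V_s$ with
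$$
\|\pair{v_j+if(c)}{g_s}-\varphi(c)\|<3/n\qquad(c\in B_j).
$$
Equip $B_j$ with a cell system of allowed height $\beta_j$ whose cores are singletons. Claim 2, applied to a sufficiently small neighbourhood of $0$, gives a compact set $A_j\subseteq V_s\setminus\{0\}$ with $p_{A_j}(g_s)<1/n$ and $\rho(M_je(j)A_j)\ge\beta_j$. Put $T_j=v_j+S_5(A_j)$. By Lemma \ref{derivative}(iii), we may apply Lemma \ref{split}(i) with $M=M_j$ and $N=j$. It gives $w:B_j\to T_j$ satisfying (A2). The sets $T_j$ and $f(B_j)$ are bounded, so some multiple $M_{j+1}$ of $M_j$ satisfies (A1). This completes stage $s$.

Put $w(*)=0$. On the pieces created at stage $s$, the map $w$ takes values in $S_6(V_s)$. Hence $w:X\to G^\wedge$ is continuous. The triple treated at stage $s$ satisfies
\begin{equation}\label{eq:eight}
\|\pair{h_i(c)}{g_s}-\varphi(c)\|\le8/n\qquad(c\in X).
\end{equation}
Indeed, the error is at most $7/n$ on the older pieces and at most $3/n+5/n$ on the pieces created at stage $s$. On the later pieces it is at most $1/n+6/n$, by the choice of $b'$ and by (\ref{eq:Vs}) at the later stages.

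We now apply Theorem \ref{criterion} to $h_i$. Given $\eps$, take $n$ with $9/n<\eps$, and let $\RR$ be the ring of compact open subsets of $\bigcup_{j\ge n}B_j$. Condition (a) follows from (\ref{eq:eight}). By (A1) and Lemma \ref{boundedsets}, the set $U$ of those $g$ for which $\|\tilde g(c)\|\le\eps$ on $\bigcup_{j<n}B_j$ is a neighbourhood of $0$. It satisfies (b), because $X$ is zero-dimensional and $\tilde g(*)=0$. Thus $h_0(X)$ and $h_1(X)$ are equicontinuous. So is $L\subseteq h_1(X)-h_0(X)$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{key}}]
Let $K\subseteq G^\wedge$ be non-empty, compact and metrizable, and let $f$ map the Cantor set $X$ continuously onto $K$.

If $D_\infty^\infty K\ne\emptyset$, apply Lemma \ref{split}(ii) to the system of Example \ref{cells}(a), with $T=K$. Then $\Delta=\{0\}$.

Otherwise, by compactness, there is a countable ordinal $\alpha$ with $D_\infty^\alpha K\ne\emptyset$ and $D_\infty^{\alpha+1}K=\emptyset$. Let $T=K+K+S_3(\Omega)$. Since $2\alpha+3\le\alpha+\alpha+3$, Lemma \ref{derivative}(ii) and (\ref{eq:omega}) give $D_\infty^{2\alpha+3}T\ne\emptyset$. Apply Lemma \ref{split}(ii) to the system of Example \ref{cells}(c). The sets $f(P_j)-f(P_j)$ are bounded compact subsets of $K-K$ containing $0$, and each neighbourhood of $0$ contains all but finitely many of them. So $\Delta$ is a bouquet, and it is equicontinuous by Lemma \ref{bouquets}.

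In both cases $h_0(X)$ and $h_1(X)$ are admissible, hence equicontinuous. Therefore $K\subseteq h_1(X)-h_0(X)$ is equicontinuous.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{metrizable}}\label{sec:nonmetr}

It remains to deal with non-metrizable compact sets. We use two theorems on the space $C_p(Z)$ of continuous real functions on a Lindel\"of $\Sigma$-space $Z$, with the pointwise topology \cite[Sections II.6 and III.6]{Ar}. First, $C_p(Z)$ is monolithic, so its separable compact subsets are metrizable. Second, by Baturov's theorem, its countably compact subsets are compact. If $G$ is a Lindel\"of $\Sigma$-group, both statements apply to $G^\wedge$, which embeds in $C_p(G\times\{0,1\})$. The closing-off argument in the next proof is modelled on Gul'ko's construction of retractions \cite{Gu}.

\begin{lemma}\label{reflection}
Let the topological group $G$ be a Lindel\"of $\Sigma$-space. If all metrizable compact subsets of $G^\wedge$ are admissible, then all compact subsets of $G^\wedge$ are admissible.
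\end{lemma}
\begin{proof}
Let $K\subseteq G^\wedge$ be compact, and let $\psi$ be a $p_K$-continuous character. By (\ref{eq:lip}), there is $\Lambda$ with $\|\psi(g)\|\le\Lambda p_K(g)$ for all $g$. For countable $A\subseteq K$, consider the compact set
$$
Y_A=\{\chi\in G^*:\|\chi(g)\|\le\Lambda p_A(g)\text{ for all }g\in G\}.
$$
Since $\overline A$ is metrizable, $Y_A\subseteq G^\wedge$. The union $Y$ of all the sets $Y_A$ is countably compact, because each of its countable subsets lies in a single $Y_A$. Hence $Y$ is compact. It now suffices to show that, on any finite set $F\subseteq G$, the character $\psi$ agrees with a member of $Y$. For then $\psi\in\overline Y=Y\subseteq G^\wedge$.

Let $\mathcal C$ and $\mathcal N$ witness that $G$ is a Lindel\"of $\Sigma$-space. There are a countable subgroup $G_0\supseteq F$ of $G$ and a countable set $A\subseteq K$ such that:
\begin{itemize}
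\item[(a)] $A$ is dense in $K$ for the topology of pointwise convergence on $G_0$;
\item[(b)] for every $N\in\mathcal N$, the set $G_0\cap N$ is dense in $N$ for the topology of pointwise convergence on $A$.
\end{itemize}
Indeed, pointwise convergence on a countable set has a countable base. So we can enlarge $A$ and $G_0$ alternately to secure (a) and (b), and take unions after $\omega$ steps.

By (a) and compactness, each $\chi\in K$ agrees with some member of $\overline A$ on $G_0$, and hence on its closure $\overline{G_0}$ in $G$. Therefore
\begin{equation}\label{eq:norming}
p_K=p_A\quad\text{on }\overline{G_0}.
\end{equation}
Next, for each $g\in G$ there is $g'\in\overline{G_0}$ with $p_A(g-g')=0$. Suppose not, and take $C\in\mathcal C$ containing $g$. By compactness there are a finite $A'\subseteq A$ and $\eps>0$ such that $p_{A'}(x-g)>\eps$ for all $x\in C\cap\overline{G_0}$. So some $N\in\mathcal N$ satisfies
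$$
g\in C\subseteq N\subseteq(G\setminus\overline{G_0})\cup\{x:p_{A'}(x-g)>\eps\},
$$
which contradicts (b).

Put $\psi'(g)=\psi(g')$. By (\ref{eq:norming}), this value does not depend on the choice of $g'$. Hence $\psi'$ is a character, and $\psi'=\psi$ on $G_0$. Finally, $\|\psi'(g)\|\le\Lambda p_K(g')=\Lambda p_A(g)$, so $\psi'\in Y_A$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Sufficiency and the description of the Mackey topology were noted in Section 1. Suppose that $G$ has a Mackey topology $\mu$ and that $G^\wedge$ has a large compact subset $L$. Choose $u_n\in L$ successively so that
\begin{equation}\label{eq:largeseq}
n!\,u_n\ne n!\,u_j\qquad(j<n).
\end{equation}
Then $mu_n\ne mu_j$ whenever $n\ge m$ and $j<n$, so every subsequence of $(u_n)$ is large. If $G$ is separable, all compact subsets of $G^\wedge$ are metrizable. If $G$ is Lindel\"of $\Sigma$, the separable ones are. In either case the closure of $\{u_n:n\in\N\}$ is a large metrizable compact set.

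By Theorem \ref{key}, applied to $(G,\mu)$, all metrizable compact subsets of $G^\wedge$ are $\mu$-equicontinuous, hence admissible. Using Lemma \ref{reflection} in the Lindel\"of $\Sigma$ case, we conclude that all compact subsets of $G^\wedge$ are admissible. By Fact \ref{fact:adm} they are $\mu$-equicontinuous. So $\kappa_G=\mu$, and (i) holds.
\end{proof}

For a non-separable metrizable group, the dual may have large compact subsets and no non-trivial convergent sequences. We therefore apply Theorem \ref{criterion} to the \v{C}ech--Stone compactification $\beta\N$.

\begin{proof}[\textbf{Proof of Theorem \ref{metrizable}}]
Sufficiency was noted in Section 1. Suppose that $G$ is a metrizable Mackey group, and that $K,L\subseteq G^\wedge$ are compact sets with $K$ not equicontinuous and $L$ large. We derive a contradiction.

Let $(U_n)$ be a decreasing base at $0$, and let $Q_n=\{\chi\in G^*:\|\chi(g)\|\le1/4\text{ for all }g\in U_n\}$. These compact equicontinuous sets increase and cover $G^\wedge$, and every equicontinuous set lies in one of them.

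Let $Y$ be the set of points of $K$ with no equicontinuous neighbourhood in $K$. It is compact and non-empty. By Baire's theorem, some point of $Y$ has a closed neighbourhood $K'$ in $K$ such that $K'\cap Y$ lies in some $Q_k$. Choose $\chi_n\in K'\setminus Q_n$. No subsequence of $(\chi_n)$ is equicontinuous. Hence all its cluster points lie in $K'\cap Y$, and they form an equicontinuous set $Z_1$.

Repeat this argument with the points of $L$ that have no small neighbourhood, choosing the sequence as in (\ref{eq:largeseq}). We get a sequence $(u_n)$ in $L$ all of whose subsequences are large, and whose cluster points form an equicontinuous set $Z_2$. After translating $K$ and $L$, we may assume that $0\in Z_1\cap Z_2$.

We construct subsequences $(y_n)$ of $(\chi_n)$ and $(v_n)$ of $(u_n)$, and elements $g_n\in G$, such that
\begin{gather*}
\|y_j(g_n)\|<4^{-n}\ \text{ for all }j,\qquad \|v_j(g_n)\|<4^{-n}\ \text{ for }j\ne n,\\
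\|v_n(g_n)-2^{1-n}\|<2^{-n}.
\end{gather*}
At step $n$, infinitely many terms of each sequence lie in the neighbourhood of $0$ defined by $\|\chi(g_j)\|<4^{-j}$ for $j<n$. Let $y_n$ be such a term of the first sequence beyond those already used. Let $E$ be the set of all such terms of the second sequence beyond those already used. It is large. Lemma \ref{glasner}, applied to $E$ and $F=\{y_1,\dots,y_n,v_1,\dots,v_{n-1}\}$, gives $g_n$ with $p_F(g_n)<4^{-n}$ such that $E(g_n)$ is $2^{-n}$-dense. Now choose $v_n\in E$ as required.

For $i\in\{0,1\}$, extend $j\mapsto v_j+iy_j$ to a continuous map $h_i:\beta\N\to L+iK\subseteq G^\wedge$. Given $t\in\T$ and $n\in\N$, there is an integer $0\le a\le2^n$ with $\|av_n(g_n)-t\|<2^{1-n}$. For $g=ag_n$, the function $\tilde g$ is then within $3\cdot2^{-n}$ of $t1_{\{n\}}$ on $\N$, and hence on $\beta\N$.

Given $\eps>0$, choose $N$ with $6\cdot2^{-N}<\eps$, and let $\RR$ be the ring of finite subsets of $\{N,N+1,\dots\}$. Adding the approximations just found, we obtain condition (a) of Theorem \ref{criterion}. Let $U$ be the neighbourhood of $0$ defined by $p_{Z_1}(g)+p_{Z_2}(g)<\eps$ and $\|\tilde g(j)\|<\eps$ for $j<N$. If $g\in U$, then $\|\tilde g(c)\|<\eps$ on $\beta\N\setminus\N$. So the closed set where $\|\tilde g(c)\|\ge\eps$ belongs to $\RR$, and (b) follows.

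Thus $h_0(\beta\N)$ and $h_1(\beta\N)$ are admissible, hence equicontinuous. Their difference contains the subsequence $(y_n)$, which is not equicontinuous. This is the desired contradiction.
\end{proof}

\section{Proofs of Facts \ref{fact:adm}, \ref{fact:bounded} and \ref{fact:AC}}\label{sec:facts}

\begin{proof}[\textbf{Proof of Fact \ref{fact:adm}}]
Let $F=\{\chi_1,\dots,\chi_k\}\subseteq G^\wedge$, and let the character $\psi$ be continuous for $p_A+p_F$. We must show that $\psi\in G^\wedge$. Put $\Psi=(\chi_1,\dots,\chi_k,\psi):G\to\T^{k+1}$ and
$$
N=\bigcap_{\delta>0}\overline{\Psi(\{g:p_A(g)<\delta\})}.
$$
This is a closed subgroup of $\T^{k+1}$. By the continuity of $\psi$, its projection to the first $k$ coordinates is injective. So the last coordinate on $N$ is a continuous character of a closed subgroup of $\T^k$, and it extends to $\T^k$. Thus there are integers $n_j$ such that $t_{k+1}=\sum_jn_jt_j$ on $N$. By compactness, $\psi-\sum_jn_j\chi_j$ is $p_A$-continuous. Since $A$ is admissible, $\psi\in G^\wedge$.
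\end{proof}

\begin{proof}[\textbf{Proof of Fact \ref{fact:bounded}}]
A compact subgroup $H$ of $G^\wedge$ is admissible: a $p_H$-continuous character vanishes on the annihilator of $H$, and so lies in $H$. Finite sums of compact subgroups are compact subgroups. Hence $\lambda_G$ is compatible by Fact \ref{fact:adm}.

Let $\tau$ be compatible, and let $K$ be compact and $\tau$-equicontinuous. Take $m$ with $mK$ finite. Then $K\subseteq F+K_0$, where $F\subseteq K$ is finite and $K_0=\{\chi\in K-K:m\chi=0\}$. The annihilator of $K_0$ is $\{g:p_{K_0}(g)<1/m\}$, so it is $\tau$-open. The characters vanishing on it form a compact subgroup of $G^\wedge$ containing $K_0$. Thus $K$ is $\lambda_G$-equicontinuous, and $\tau$ is coarser than $\lambda_G$.

If $G$ is metrizable, then $G^\wedge$ is a countable union of compact equicontinuous sets. By Baire's theorem, each compact subgroup $H$ of $G^\wedge$ has a non-empty relatively open equicontinuous subset. Finitely many translates of it cover $H$, so $H$ is equicontinuous. Therefore $\lambda_G$ is the topology of $G$.
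\end{proof}

\begin{proof}[\textbf{Proof of Fact \ref{fact:AC}}]
Let $D$ be dense in $H$, and let $H=U_1\supseteq U_2\supseteq\cdots$ be an open base at $0$. The continuous characters $\gamma$ of $H$ with $\|\gamma(x)\|\le1/4$ on $U_n$ form a compact, hence finite, subset $F_n$ of the discrete dual of $H$. The sets $F_n$ increase and cover the dual, and $F_1=\{0\}$. For $\gamma\in F_{n+1}\setminus F_n$, choose $x_\gamma\in D\cap U_n$ with $\|\gamma(x_\gamma)\|>1/4$. The points $x_\gamma$ form a qc-dense set, and each $U_n$ contains all but finitely many of them. List them in a sequence, continued by zeros if necessary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} A.~V. Arhangel'skii, \emph{Topological Function Spaces}, Kluwer, Dordrecht, 1992.

\bibitem{A1} L. Au\ss enhofer, Contributions to the duality theory of abelian topological groups and to the theory of nuclear groups, \emph{Dissertationes Math.} 384 (1999).

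\bibitem{A2} L. Au\ss enhofer, On the non-existence of the Mackey topology for locally quasi-convex groups, \emph{Forum Math.} 30 (2018).

\bibitem{A3} L. Au\ss enhofer, The group $\Z^{(\N)}$ has no Mackey topology, \emph{Topology Appl.} 281 (2020).

\bibitem{AB} L. Au\ss enhofer and D. de la Barrera Mayoral, Linear topologies on $\Z$ are not Mackey topologies, \emph{J. Pure Appl. Algebra} 216 (2012); arXiv:1107.2661.

\bibitem{ABDM} L. Au\ss enhofer, D. de la Barrera Mayoral, D. Dikranjan and E. Mart\'{\i}n-Peinador, ``Varopoulos paradigm'': Mackey property versus metrizability in topological groups, \emph{Rev. Mat. Complut.} 30 (2017); arXiv:1603.03892.

\bibitem{AD} L. Au\ss enhofer and D. Dikranjan, Mackey groups and Mackey topologies, \emph{Dissertationes Math.} 567 (2021), 1--141.

\bibitem{Ch} M.~J. Chasco, Pontryagin duality for metrizable groups, \emph{Arch. Math.} 70 (1998), 22--28.

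\bibitem{CMT} M.~J. Chasco, E. Mart\'{\i}n-Peinador and V. Tarieladze, On Mackey topology for groups, \emph{Studia Math.} 132 (1999), 257--284.

\bibitem{CRT} W.~W. Comfort, S.~U. Raczkowski and F.~J. Trigos-Arrieta, The dual group of a dense subgroup, \emph{Czechoslovak Math. J.} 54 (2004), 509--533.

\bibitem{DMT} D. Dikranjan, E. Mart\'{\i}n-Peinador and V. Tarieladze, Group valued null sequences and metrizable non-Mackey groups, \emph{Forum Math.} 26 (2014), 723--757.

\bibitem{DS} D. Dikranjan and D. Shakhmatov, Quasi-convex density and determining subgroups of compact abelian groups, \emph{J. Math. Anal. Appl.} 363 (2010); numbering as in arXiv:0807.3846.

\bibitem{G1} S. Gabriyelyan, On the Mackey topology for abelian topological groups and locally convex spaces, \emph{Topology Appl.} 211 (2016), 11--23.

\bibitem{G2} S. Gabriyelyan, A locally quasi-convex abelian group without a Mackey group topology, \emph{Proc. Amer. Math. Soc.} 146 (2018); arXiv:1708.06107.

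\bibitem{G3} S. Gabriyelyan, On the Mackey problem for free abelian topological groups, arXiv:1804.00303.

\bibitem{G4} S. Gabriyelyan, Compatible group topologies on a locally quasi-convex abelian group and the Mackey group problem, arXiv:2204.04389.

\bibitem{Gla} S. Glasner, Almost periodic sets and measures on the torus, \emph{Israel J. Math.} 32 (1979), 161--172.

\bibitem{Gli} I. Glicksberg, Uniform boundedness for groups, \emph{Canad. J. Math.} 14 (1962), 269--276.

\bibitem{Gu} S.~P. Gul'ko, On the structure of spaces of continuous functions and their complete paracompactness, \emph{Russian Math. Surveys} 34:6 (1979), 36--44.

\bibitem{HR} E. Hewitt and K.~A. Ross, \emph{Abstract Harmonic Analysis I}, Springer, Berlin, 1963.

\bibitem{K} D. Kazhdan, On $\eps$-representations, \emph{Israel J. Math.} 43 (1982), 315--323.

\bibitem{M} E. Michael, Selected selection theorems, \emph{Amer. Math. Monthly} 63 (1956), 233--238.

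\bibitem{P} V. Pestov, Free abelian topological groups and the Pontryagin--van Kampen duality, \emph{Bull. Austral. Math. Soc.} 52 (1995), 297--311.

\bibitem{V1} N.~Th. Varopoulos, Studies in harmonic analysis, \emph{Proc. Cambridge Philos. Soc.} 60 (1964), 465--516.

\bibitem{V2} N.~Th. Varopoulos, Tensor algebras and harmonic analysis, \emph{Acta Math.} 119 (1967), 51--112.

\end{thebibliography}
\end{document}
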